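# A short proof of the Bernal–Simón theorem on information sets in abelian codes

Claude

*Autonomous unpublished manuscript*

*Abstract*—Bernal and Simón obtained a set of check positions for every semisimple abelian code from its defining set. We prove their theorem by an induction whose step is the Chinese Remainder Theorem in one variable, followed by an interchange of two direct sums.

## I. Introduction

Systematic encoding and permutation decoding both require an information set. For a cyclic code it is enough to know the number of zeros in order to write one down. For an abelian code the arrangement of the zeros matters too.

Imai [10] and Sakata [15] treated binary two-dimensional cyclic codes, and Chabanne [6] extended Sakata's approach by means of Gröbner bases. In [2], Bernal and Simón extended Imai's approach. They attached a set $\Gamma(\mathcal C)$ to every semisimple abelian code $\mathcal C$ and proved that it is a set of check positions. Their proof has two parts. The first computes $|\Gamma(\mathcal C)|$ through nested telescoping sums. The second proves linear independence by choosing an extremal index and building, one coordinate at a time, a zero of the code at which a given polynomial does not vanish. They later showed that the Gröbner basis method gives the same set [3].

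This offers a second route to the theorem, since the lexicographic standard monomials of a finite set of points have a combinatorial description [5], [7], [8], [12], [14]. The shortest proof of that description known to us [9, Theorem 12] again has two parts, an inclusion and a count. To deduce the theorem from it, one also needs the basis theorem for standard monomials, a descent from the splitting field to the ground field, and a translation between points and cyclotomic cosets.

In this paper we obtain the required basis in one step. There is no count, no separate argument for independence, no monomial order and no descent. The syndromes of $\mathcal C$ lie in a product of fields. We write this product as a direct sum of products of the same kind, one for each power of the last variable, and apply induction. No result of [2] or [3] is used.

The ingredients have earlier sources. Our evaluation map is the check tensor of [10] and [2], written without coordinates. Recursion (5) below is a weighted form of the known recursion for point sets; see especially Gao, Rodrigues and Stroomer [8]. The splitting of an abelian code into codes over extension fields is classical [11], and it is used in [4] to find bases of two-dimensional codes. Passing to leading coefficients is the device of Hilbert's basis theorem. Our contribution is to combine these into identity (6), which accounts for both parts of the original proof.

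Section II fixes the notation. Section III recalls the set $\Gamma(\mathcal C)$ and puts its definition in recursive form. Section IV gives two examples, and Section V gives the proof. Section VI shows that the proof yields further information sets, which are useful for permutation decoding.

## II. Preliminaries

Let $\mathbb F$ be the field with $q$ elements, and let $r_1,\dots,r_n$ be positive integers prime to $q$. We identify $\mathbb Z_r$ with $\{0,\dots,r-1\}$ and put $G_t=\mathbb Z_{r_1}\times\cdots\times\mathbb Z_{r_t}$. The set $G_0$ consists of the empty tuple $\varepsilon$. An *abelian code* is an ideal $\mathcal C$ of

$$\mathbb A(r_1,\dots,r_n)=\mathbb F[X_1,\dots,X_n]/\langle X_1^{r_1}-1,\dots,X_n^{r_n}-1\rangle .$$

The symbol of a word at position $\mathbf j\in G_n$ is its coefficient of $X^{\mathbf j}=X_1^{j_1}\cdots X_n^{j_n}$. A set $H\subseteq G_n$ is a *set of check positions*, and its complement is an *information set*, if every assignment of symbols outside $H$ extends to exactly one codeword.

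For each $i$, choose a primitive $r_i$-th root of unity $\alpha_i$ in an algebraic closure $\overline{\mathbb F}$. For $e\in G_t$ write

$$\alpha^e=(\alpha_1^{e_1},\dots,\alpha_t^{e_t}),\qquad K_e=\mathbb F(\alpha_1^{e_1},\dots,\alpha_t^{e_t}).$$

The *defining set* of $\mathcal C$ is

$$D=\{e\in G_n \mid P(\alpha^e)=0\text{ for all }P\in\mathcal C\}.$$

Since $P(\alpha^{qe})=P(\alpha^e)^q$, it is a union of *$q$-orbits* $Q(e)=\{q^ie\mid i\ge0\}$. As in [2], we start from the classical fact that a code is determined by its zeros [1]: if $\overline D$ is a set of representatives of the $q$-orbits in $D$, then

$$\mathcal C=\{P\in\mathbb A(r_1,\dots,r_n) \mid P(\alpha^e)=0\text{ for all }e\in\overline D\}. \tag{1}$$

Indeed, by Maschke's theorem the algebra is a finite product of fields, so $\mathcal C$ is the intersection of the maximal ideals containing it. Each of these is the kernel of an $\mathbb F$-algebra homomorphism into $\overline{\mathbb F}$, that is, of evaluation at some $\alpha^e$.

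## III. Construction of information sets

We first recall the construction of [2]. Put $\gamma(\varepsilon)=1$. For $e\in G_{t-1}$ and $a\in\mathbb Z_{r_t}$, define recursively

$$C(e,a)=\{aq^{\gamma(e)i}\mid i\ge0\}\subseteq\mathbb Z_{r_t},\qquad m(e,a)=|C(e,a)|,\qquad \gamma(e,a)=\gamma(e)\,m(e,a).$$

For $t\ge1$ let $\overline D_t$ be the projection of $\overline D$ to $G_t$, and let $\overline D_0=G_0$. The representatives are required to be *restricted*: if $(e,a),(e',a')\in\overline D_t$ satisfy $\gamma(e)=\gamma(e')$ and $a'\in C(e,a)$, then $a=a'$. For instance, the lexicographically least elements of the orbits qualify, because then each $a$ is the least element of $C(e,a)$. We fix any restricted set $\overline D$.

**Remark 1.** *The field $K_e$ has $q^{\gamma(e)}$ elements, and the minimal polynomial $p_{e,a}\in K_e[Y]$ of $\alpha_t^a$ has degree $m(e,a)$. For fixed $e$, the polynomials $p_{e,a}$ with $(e,a)\in\overline D_t$ are distinct.*

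Indeed, $K_\varepsilon=\mathbb F$. If $|K_e|=q^{\gamma(e)}$, the conjugates of $\alpha_t^a$ over $K_e$ are the $\alpha_t^b$ with $b\in C(e,a)$. Hence $\deg p_{e,a}=m(e,a)$ and $|K_{(e,a)}|=q^{\gamma(e,a)}$. The last assertion is the restriction on $\overline D$ with $e=e'$. ∎

Next one defines *admissible* lists $\mathbf u=(u_n,\dots,u_{t+1})$, each with a function $\mu_{\mathbf u}$ on $\overline D_{t-1}$. For $t=n$ the empty list is admissible, and its function is

$$M(e)=\sum_{a:\,(e,a)\in\overline D}m(e,a).$$

Suppose that $\mathbf u$ is admissible and $t\ge2$. Let $f[\mathbf u,1]>\dots>f[\mathbf u,s]$ be the positive values of $\mu_{\mathbf u}$, and put $f[\mathbf u,s+1]=0$. The lists $(\mathbf u,v)$ with $1\le v\le s$ are admissible, and

$$\mu_{\mathbf u,v}(e)=\sum_{\substack{a:\,(e,a)\in\overline D_{t-1}\\ \mu_{\mathbf u}(e,a)\ge f[\mathbf u,v]}}m(e,a)\qquad(e\in\overline D_{t-2}). \tag{2}$$

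For a full list $\mathbf u=(u_n,\dots,u_2)$, put $g[\mathbf u]=\mu_{\mathbf u}(\varepsilon)$. Then $\Gamma(\mathcal C)$ is the set of all $(i_1,\dots,i_n)\in G_n$ for which some admissible list $(u_n,\dots,u_2)$ satisfies

$$f[u_n,\dots,u_{t+1},u_t+1]\le i_t<f[u_n,\dots,u_{t+1},u_t]\qquad(2\le t\le n), \tag{3}$$

$$i_1<g[u_n,\dots,u_2]. \tag{4}$$

This is the set defined in [2, (2)], or in [2, Remarks 2(c)] when $n=1$.

The lists can be removed from this definition. For $t\ge1$ and any subset $E\subseteq\overline D_t$, define a function on $\overline D_{t-1}$ and its level sets by

$$w_E(e)=\sum_{a:\,(e,a)\in E}m(e,a),\qquad E^{(k)}=\{e\in\overline D_{t-1}\mid w_E(e)>k\}.$$

The cosets counted by $w_E(e)$ are disjoint, so $w_E(e)\le r_t$. Define $\Delta(E)\subseteq G_t$ by $\Delta(E)=E$ if $t=0$, and otherwise by

$$\Delta(E)=\bigcup_{0\le k<r_t}\Delta(E^{(k)})\times\{k\}. \tag{5}$$

**Lemma 2.** $\Gamma(\mathcal C)=\Delta(\overline D)$.

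*Proof:* Fix $\mathbf i\in G_n$, and put $E_n=\overline D$ and $E_{t-1}=E_t^{(i_t)}$. By (5), $\mathbf i\in\Delta(\overline D)$ if and only if $E_0\ne\emptyset$.

We solve (3) for $u_n,\dots,u_2$ in turn. Suppose that $t\ge2$, that $\mathbf u=(u_n,\dots,u_{t+1})$ has been found, and that $\mu_{\mathbf u}=w_{E_t}$, as holds for $t=n$.

If no value of $\mu_{\mathbf u}$ exceeds $i_t$, then (3) has no solution $u_t$, and $E_{t-1},\dots,E_0$ are empty. So $\mathbf i$ lies in neither set.

Otherwise (3) has exactly one solution $u_t$, and $f[\mathbf u,u_t]$ is the least value of $\mu_{\mathbf u}$ exceeding $i_t$. Thus $\mu_{\mathbf u}(x)\ge f[\mathbf u,u_t]$ if and only if $x\in E_{t-1}$, and (2) gives $\mu_{\mathbf u,u_t}=w_{E_{t-1}}$.

If we reach $t=1$, then (4) reads $i_1<w_{E_1}(\varepsilon)$, which means $E_0\ne\emptyset$. ∎

## IV. Examples

We apply (5) to two codes from [2], writing tuples without commas. Note that for $E\subseteq\overline D_1$, the set $\Delta(E)$ consists of the first $\sum_{a\in E}m(a)$ nonnegative integers.

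**Example 3** ([2, Example 5]). Take $q=2$, $(r_1,r_2)=(3,5)$ and $\overline D=\{00,10,12\}$. Here $m(0)=1$, $m(1)=2$, $M(0)=1$ and $M(1)=3$. The nonempty level sets are $\overline D^{(0)}=\{0,1\}$ and $\overline D^{(1)}=\overline D^{(2)}=\{1\}$, so

$$\Gamma(\mathcal C)=\{00,10,20\}\cup\{01,11\}\cup\{02,12\}.$$

The idea of the proof is visible here. The values of a word at the three chosen zeros lie in

$$\mathbb F_2\times(\mathbb F_4\times\mathbb F_{16})\cong\mathbb F_2[Y]/\langle p_0\rangle\times\mathbb F_4[Y]/\langle p_1\rangle,$$

where $\deg p_0=1$ and $\deg p_1=3$. We display the coefficients of the two factors as the rows of a table:

$$\begin{array}{c|ccc} & 1 & Y & Y^2\\ \hline e=0 & \mathbb F_2 & & \\ e=1 & \mathbb F_4 & \mathbb F_4 & \mathbb F_4\end{array}$$

The columns are $\mathbb F_2\times\mathbb F_4$, $\mathbb F_4$ and $\mathbb F_4$. They have bases given by $\{1,X_1,X_1^2\}$, $\{1,X_1\}$ and $\{1,X_1\}$, and these correspond to the three parts of $\Gamma(\mathcal C)$.

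**Example 4** ([2, Example 4]). Take $q=2$, $(r_1,r_2,r_3)=(3,3,3)$ and $\overline D=\{000,011,110,112\}$. We have $m(1)=m(01)=2$, and the other relevant values of $m$ equal $1$. The nonempty level sets of $\overline D$ are $E=\{00,01,11\}$ and $E'=\{11\}$. Those of $E$ are $\{0,1\}$, $\{0\}$, $\{0\}$, and that of $E'$ is $\{1\}$. Hence $\Delta(E)=\{00,10,20,01,02\}$ and $\Delta(E')=\{00,10\}$, which gives

$$\Gamma(\mathcal C)=\{000,100,200,010,020\}\cup\{001,101\}.$$

## V. Main theorem

For $E\subseteq\overline D_t$, put $K(E)=\bigoplus_{e\in E}K_e$ and consider the $\mathbb F$-linear map

$$\operatorname{ev}_E:\mathbb A(r_1,\dots,r_t)\to K(E),\qquad P\mapsto\big(P(\alpha^e)\big)_{e\in E}.$$

**Lemma 5.** *For $0\le t\le n$ and every $E\subseteq\overline D_t$, the vectors $\operatorname{ev}_E(X^{\mathbf j})$ with $\mathbf j\in\Delta(E)$ form an $\mathbb F$-basis of $K(E)$.*

*Proof:* We use induction on $t$. For $t=0$ the statement says that the empty family is a basis of $0$ and that $1$ is a basis of $\mathbb F$.

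Let $t\ge1$. For $e\in\overline D_{t-1}$, put $p_e=\prod_{a:\,(e,a)\in E}p_{e,a}$. By Remark 1, this polynomial has degree $w_E(e)$ and its irreducible factors are distinct. By the Chinese Remainder Theorem, the substitutions $Y\mapsto\alpha_t^a$ identify $K_e[Y]/\langle p_e\rangle$ with $\bigoplus_{a:\,(e,a)\in E}K_{(e,a)}$. Representing each class by its remainder modulo $p_e$ and collecting equal powers of $Y$, we get

$$K(E)\;\cong\bigoplus_{e\in\overline D_{t-1}}\ \bigoplus_{0\le k<w_E(e)}K_e\,Y^k\;=\bigoplus_{0\le k<r_t}K(E^{(k)})\,Y^k. \tag{6}$$

By induction and (5), the vectors

$$b_{\mathbf j,k}=\operatorname{ev}_{E^{(k)}}(X^{\mathbf j})\,Y^k,\qquad(\mathbf j,k)\in\Delta(E),$$

form a basis of the right-hand side.

Under (6), the $e$-component of $\operatorname{ev}_E(X^{\mathbf j}X_t^k)$ is the scalar $X^{\mathbf j}(\alpha^e)$ times the remainder of $Y^k$ modulo $p_e$. If $e\in E^{(k)}$, this remainder is $Y^k$. Otherwise $\deg p_e\le k$, and the remainder involves only lower powers of $Y$. Therefore

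$$\operatorname{ev}_E(X^{\mathbf j}X_t^k)=b_{\mathbf j,k}+(\text{terms of degree less than }k\text{ in }Y).$$

So these vectors are obtained from a basis by a triangular matrix with ones on the diagonal, and they form a basis too. ∎

**Theorem 6** (Bernal and Simón [2, Theorem 9]). *For every abelian code $\mathcal C$ in $\mathbb A(r_1,\dots,r_n)$ and every choice of restricted representatives, $\Gamma(\mathcal C)$ is a set of check positions for $\mathcal C$.*

*Proof:* By (1), a word $\sum c_{\mathbf j}X^{\mathbf j}$ belongs to $\mathcal C$ if and only if

$$\sum_{\mathbf j\in\Gamma(\mathcal C)}c_{\mathbf j}\operatorname{ev}_{\overline D}(X^{\mathbf j})=-\sum_{\mathbf j\notin\Gamma(\mathcal C)}c_{\mathbf j}\operatorname{ev}_{\overline D}(X^{\mathbf j}).$$

By Lemmas 2 and 5, the vectors on the left form a basis of $K(\overline D)$. Hence for each choice of the symbols on the right there is exactly one solution. ∎

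Other orderings of the variables are covered by renaming them. The count that forms the first part of the proof in [2] is now a consequence.

**Corollary 7.** $|\Gamma(\mathcal C)|=|D|$, *and so* $\dim\mathcal C=r_1\cdots r_n-|D|$.

*Proof:* The degree $[K_e:\mathbb F]$ is the order of $x\mapsto x^q$ on $K_e$, which is $|Q(e)|$. Hence $|\Gamma(\mathcal C)|=\dim K(\overline D)=\sum_{e\in\overline D}|Q(e)|=|D|$. ∎

## VI. Applications to permutation decoding

The bases of the summands in (6) may be chosen independently of one another. This gives more sets of check positions.

**Corollary 8.** *Let $n\ge2$. For $0\le k<r_n$, let $H_k\subseteq G_{n-1}$ be any set of check positions for the abelian code $\ker\operatorname{ev}_{\overline D^{(k)}}$. Then $\bigcup_kH_k\times\{k\}$ is a set of check positions for $\mathcal C$.*

*Proof:* The monomials indexed by $H_k$ span a complement of the kernel of $\operatorname{ev}_{\overline D^{(k)}}$, and this map is onto by Lemma 5. So their images form a basis of $K(\overline D^{(k)})$. This is the only property of $\Delta(\overline D^{(k)})$ used in the induction step of Lemma 5. We conclude as in Theorem 6. ∎

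To correct $s$ errors by permutation decoding [13], one needs an *$s$-PD-set*. This is a set of permutation automorphisms of the code such that any $s$ positions are carried into the check positions $H$ by one of them. The translations of $G_n$ preserve every abelian code. They form a 2-PD-set whenever $H-H=G_n$: if $x-y=h-h'$, then translation by $h-x$ sends $x$ to $h$ and $y$ to $h'$.

**Example 9.** In [2, Example 14], a binary $[45,32,6]$ code $\mathcal C_8$ is decoded with the group generated by the translations and the Frobenius map. This group has order $180$. After interchanging the variables, the code lies in $\mathbb A(15,3)$ and has

$$\overline D=\{(0,0),(3,1),(7,1),(7,2)\}.$$

The nonempty level sets are $\overline D^{(0)}=\{0,3,7\}$ and $\overline D^{(1)}=\{7\}$. They define cyclic codes of length $15$ with check positions $\{0,\dots,8\}$ and $\{0,1,2,3\}$. Multiplication of the positions by $2$ preserves these codes, so we may take

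$$H_0=\{0,\dots,8\},\qquad H_1=\{0,2,4,6\},\qquad H_2=\emptyset.$$

By Corollary 8, $H=(H_0\times\{0\})\cup(H_1\times\{1\})$ is a set of check positions. Both $H_0-H_0=\{-8,\dots,8\}$ and $H_1-H_0=\{-8,\dots,6\}$ cover $\mathbb Z_{15}$, so $H-H=\mathbb Z_{15}\times\mathbb Z_3$. With these check positions, the $45$ translations alone form a 2-PD-set.
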